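\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}
{\Large\bf Globally Optimal Phase 2 Designs for Jointly Monitoring Efficacy and Toxicity with Application to Co-Primary Endpoints}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\emph{\textbf{Abstract}}: Designs that monitor efficacy and toxicity, including BOP2-TE, usually compare each endpoint with its own boundary and are optimized only within that form. We solve the optimization over designs of arbitrary form, for every sample size and any number of interim analyses. Type I error is controlled under null hypotheses that allow outcome rates and their association to change during the trial, which costs standard designs nothing. We prove that separate boundaries are uniformly most powerful, at alternatives with independent endpoints, among all nonrandomized designs with the same guarantees on type I error and early termination. When efficacy and toxicity are positively associated, separate boundaries lose at most the product of their two type II errors. Optimal boundaries are obtained from two one-dimensional recursions. For the global null with unknown association, separate boundaries are in general not optimal, and we construct an exactly minimax sequential design. For normal co-primary endpoints, we prove that the usual min test is uniformly most powerful among nonrandomized tests valid under time-varying effects if and only if all correlations are nonnegative.

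\section{Introduction}

A phase II trial must decide, from a few dozen patients, whether a treatment deserves a confirmatory study. The classical design of Simon (1989) bases this decision on response alone. Because phase I leaves the toxicity rate poorly determined, a go decision should also require evidence of safety, and it should be unlikely whenever the treatment fails on either count.

Several designs monitor the two endpoints together. Jennison and Turnbull (1993) gave group sequential tests for a bivariate normal response. Bryant and Day (1995) and Conaway and Petroni (1995) treated binary endpoints. Thall et al.\ (1995) and Zhou et al.\ (2017) based their rules on Dirichlet-multinomial posterior probabilities. The BOP2-TE design of Chen et al.\ (2024) calibrates such rules under the global null, where the treatment is futile and toxic, and under the two partial nulls, where it has only one of these defects. These designs share a form: each endpoint has its own boundary, and the trial proceeds only if neither is crossed. We call them \emph{marginal designs}.

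The basic question is whether this form is the right one. Chen et al.\ (2024) optimize within a family of power functions, as later extensions of BOP2 also do (Kojima et al., 2026). They note that the result need not be globally optimal, and that even a search over marginal boundaries takes time exponential in the number of interims. Optimal sequential designs are well understood for one endpoint (Eales and Jennison, 1992; Barber and Jennison, 2002; Ham et al., 2026). For several endpoints, the closest exact result that we know concerns a single analysis: the \emph{min test}, which requires significance on each endpoint, is uniformly most powerful (UMP) among monotone functions of the marginal test statistics (Lehmann, 1952; Laska and Meisner, 1989). Without monotonicity, Berger (1989) constructed uniformly more powerful tests, whose merits have been disputed (Perlman and Wu, 1999; Wang and Owen, 2019). A second difficulty is that the association between the endpoints is unknown.

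This paper makes three contributions. First, we prove that marginal designs are optimal among nonrandomized sequential designs that may use the joint outcomes and their order in any way. No shape is imposed on the competitors. They are only required to remain valid when patients are not identically distributed, as marginal designs do. We also bound what can be gained by dropping these conditions. Second, we find the exact minimax design for the global null when the association is unknown. Third, for correlated normal endpoints we determine exactly when the min test is UMP.

The proofs adapt ideas from other areas. The first result rests on a version of Kitaev's product bound for coin flipping (see Ambainis et al., 2004). The second extends to repeated and sequential sampling a construction of de Oliveira et al.\ (2026), who solved the robust decision problem for a single observation with unknown dependence. The third combines superhedging (El Karoui and Quenez, 1995; Kramkov, 1996) with a calculation from the theory of Gaussian noise stability (Borell, 1985; Neeman, 2014; Mossel and Neeman, 2015; Eldan, 2015).

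Section 2 describes the model and the optimal designs. Section 3 treats continuous co-primary endpoints. Section 4 evaluates operating characteristics in two examples, and Section 5 is a discussion. Proofs are in the Appendix.

\section{Method}

\subsection{Efficacy-toxicity model}

Let $Y_E$ and $Y_T$ indicate response and toxicity, with rates $\pi_E,\pi_T$ and odds ratio $\phi$. The unacceptable rates are $\eta_E^*,\eta_T^*$ and the target rates are $\eta_E>\eta_E^*$ and $\eta_T<\eta_T^*$. Put $X_1=Y_E$ and $X_2=1-Y_T$, so that larger values are favorable.

We work in a setting that also covers ordinal outcomes and more endpoints. Each patient yields $X=(X_1,\ldots,X_K)$, where $X_k$ takes values in a finite set $\cX_k\subset\mathbb R$. Endpoint $k$ has a null distribution $p_k$ with full support. Define
$$p_{k,\theta}(x)\propto e^{\theta x}p_k(x),\qquad \theta\ge0.$$
The target distribution is $q_k=p_{k,\delta_k}$ for some $\delta_k>0$. For a binary endpoint, this family contains every rate in $(0,1)$ that is at least as favorable as the null rate.

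We will use the following condition on a joint distribution $\pi$ of $X$:
\begin{equation}\label{eq:nd}
\pi(X_k\ge t_k\text{ for all }k)\le\prod_{k=1}^K\pi(X_k\ge t_k)\quad\text{for all }t_1,\ldots,t_K.
\end{equation}
It holds for independent endpoints. For binary efficacy and toxicity it is equivalent to $\phi\ge1$, that is, responders are at least as likely as nonresponders to have toxicity.

\subsection{Type I error and power}

Analyses take place after $n_1<\cdots<n_R=N$ patients. A \emph{design} $D$ is a sequence of events $C_1\supseteq\cdots\supseteq C_R$. For $r<R$, $C_r$ means that the trial continues after analysis $r$, and $C_R$ means that the treatment is declared promising. The sample size is
$$\tau=n_1+\sum_{r<R}(n_{r+1}-n_r)\one_{C_r}.$$
The design is \emph{nonrandomized} if each $C_r$ is a function of the first $n_r$ outcome vectors. A randomized design may also use independent coin tosses. These terms refer to the decision rule and not to treatment allocation.

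Outcome rates can change during a trial, for example when supportive care or referral patterns respond to earlier outcomes. Let $\cH_k$ be the set of all distributions of the $N$ outcome vectors such that, for each patient, the conditional distribution of $X_k$ given all earlier patients' outcomes is stochastically no larger than $p_k$. Nothing else is assumed. Thus $\cH_1$ says that the treatment is futile and $\cH_2$ that it is toxic. Conditional nulls of this kind are standard in martingale testing (Ramdas et al., 2022; Arnold et al., 2026). Define
$$\bar\alpha_{k,r}(D)=\sup_{P\in\cH_k}P(C_r).$$
Then $\bar\alpha_{k,R}$ is the type I error under $\cH_k$. For $r<R$, $1-\bar\alpha_{k,r}$ is the guaranteed probability of termination by analysis $r$. Similarly, let $\cA$ be the set of distributions under which the conditional distribution of every $X_k$ is stochastically no smaller than $q_k$.

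Call a nonrandomized design \emph{monotone} if improving an outcome never turns a go decision into a no-go decision. For such designs, the larger null changes nothing (see Appendix A.1).

\begin{lem}\label{lem:mono}
For a monotone design, $\bar\alpha_{k,r}$ is attained by independent and identically distributed (i.i.d.) patients with $X_k\sim p_k$ and all other endpoints at their best values.
\end{lem}

For binary endpoints these cases are $(\pi_E,\pi_T)=(\eta_E^*,0)$ and $(1,\eta_T^*)$. The competitors below therefore include all monotone designs that meet the constraints under the usual composite null.

\subsection{Trial design}

Let $S_{k,r}$ be the sum of $X_k$ over the first $n_r$ patients. A marginal design makes a go decision at analysis $r$ if
\begin{equation}\label{eq:marg}
S_{k,j}>l_{k,j}\quad\text{for all }k\text{ and all }j\le r.
\end{equation}
We assume $l_{k,j}<n_j\max\cX_k$, and allow $l_{k,j}=-\infty$ when endpoint $k$ is not examined at analysis $j$. For binary endpoints, beta posterior tail probabilities are strictly monotone in the counts. Hence (\ref{eq:marg}) is the BOP2-TE rule with arbitrary probability cutoffs.

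Let $b_{k,r}(\theta)$ be the probability that $S_{k,j}>l_{k,j}$ for all $j\le r$ under i.i.d.\ sampling from $p_{k,\theta}$. Write $\beta_k=b_{k,R}(\delta_k)$ for the power of the $k$th boundary. Our main result is proved in Appendices A.2--A.4.

\begin{thm}\label{thm:ump}
Let $D^*$ be any marginal design.
\begin{enumerate}
\item[(a)] We have $\bar\alpha_{k,r}(D^*)=b_{k,r}(0)$. Under every distribution in $\cA$, the power of $D^*$ is at least $1-\sum_k(1-\beta_k)$.
\item[(b)] Let $D=(C_r)$ be any nonrandomized design with $\bar\alpha_{k,r}(D)\le\bar\alpha_{k,r}(D^*)$ for all $k,r$. Let patients be i.i.d.\ from a distribution that satisfies (\ref{eq:nd}) and has margins $p_{k,\theta_k}$, with all $\theta_k\ge0$. Then
\begin{equation}\label{eq:main}
\Pr(C_r)\le\prod_{k=1}^K b_{k,r}(\theta_k),\qquad r=1,\ldots,R.
\end{equation}
When the endpoints are independent, $D^*$ attains this bound for all $\theta_1,\ldots,\theta_K$ simultaneously.
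\item[(c)] For every nonrandomized design $D$, there is a marginal design, with independent coin tosses allowed when $S_{k,r}=l_{k,r}$, such that $b_{k,r}(0)=\bar\alpha_{k,r}(D)$. None of its values $\bar\alpha_{k,r}$ exceeds that of $D$, and the conclusions of (b) hold.
\end{enumerate}
\end{thm}

Thus every marginal design is UMP for its own guarantees when the endpoints are independent, which is the assumption under which BOP2-TE is optimized by default. Curved boundaries, the joint cell counts and the order of the outcomes cannot add power.

The theorem also controls the effect of association. For $K=2$, the upper bound in (b) exceeds the lower bound in (a) by
\begin{equation}\label{eq:gap}
\beta_1\beta_2-(\beta_1+\beta_2-1)=(1-\beta_1)(1-\beta_2).
\end{equation}
A competitor tailored to a known $\phi\ge1$ can gain at most this much power at the target rates. The same bound applies to the gain in the minimum power over all $\phi$.

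Taking $\theta_1=\theta_2=0$ in (c) shows that, for $\phi\ge1$, the type I error $\alpha_{00}$ at the global null satisfies $\alpha_{00}\le\bar\alpha_{1,R}\,\bar\alpha_{2,R}$ for every nonrandomized design. This is a counterpart, for designs of arbitrary form, of Theorem 1 of Chen et al.\ (2024).

The null classes cannot be reduced to i.i.d.\ distributions. Take $N=2$ and two binary endpoints with null rates $1/2$. The marginal design that requires $X=(1,1)$ from both patients has level $1/4$. Add a go decision when the first patient has $(1,0)$ and the second has $(0,1)$. For i.i.d.\ patients with $\Pr(X_k=1)=p\le1/2$ and $\Pr\{X=(1,1)\}=a\in[0,p]$, the go probability is at most $a^2+(p-a)(1-p)\le1/4$. The new design is more powerful, but its type I error is $1/2$ if the response rate falls from $1/2$ to $0$ and only the first patient has toxicity.

\subsection{Optimizing design parameters}

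We now replace the constraints on early termination by constraints on the expected sample size. Choose multipliers $\lambda_k,c_k>0$. Let $L_{k,r}(s)$ be the likelihood ratio of $q_k$ to $p_k$ for $n_r$ observations with sum $s$, and write $x^+=\max(x,0)$. Compute
\begin{equation}\label{eq:dp}
\begin{split}
W_{k,R}(s)&=L_{k,R}(s)-\lambda_k,\\
W_{k,r}(s)&=\E_{p_k}W_{k,r+1}^+(s+S_{k,r+1}-S_{k,r})-c_k(n_{r+1}-n_r).
\end{split}
\end{equation}
Each $W_{k,r}$ is nondecreasing, so the rule ``go while $W_{k,r}(S_{k,r})>0$'' is a boundary for endpoint $k$. Let $\alpha_k$ and $e_k$ be its type I error and expected sample size under $p_k$ when it is used alone, and let $\beta_k$ be its power. Its risk is
$$\cR_k=(1-\beta_k)+\lambda_k\alpha_k+c_k(e_k-n_1).$$
Let $D^*$ combine these $K$ boundaries. Let $Q$ denote i.i.d.\ sampling with independent endpoints at their targets, and let $Q_k$ be the same with $q_k$ replaced by $p_k$. For $K=2$, $Q_1$ and $Q_2$ are the partial nulls of BOP2-TE. Appendix A.5 proves the following.

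\begin{thm}\label{thm:ess}
\begin{enumerate}
\item[(a)] $D^*$ maximizes the power under $Q$ among all nonrandomized designs with the given analysis times that satisfy
$$\sup_{P\in\cH_k}P(C_R)\le\alpha_k,\qquad\sup_{P\in\cH_k}\E_P\tau\le e_k,\qquad k=1,\ldots,K.$$
\item[(b)] Suppose a design with the given analysis times, possibly randomized, satisfies only $Q_k(C_R)\le\alpha_k$ and $\E_{Q_k}\tau\le e_k$ for each $k$. Then its power under $Q$ is at most
$$1-\sum_k(1-\beta_k)+\sum_{k<l}\cR_k\cR_l.$$
\end{enumerate}
\end{thm}

For binary endpoints, (\ref{eq:dp}) takes $O(N^2)$ arithmetic operations per endpoint, whatever the number of interims. Every choice of multipliers gives a globally optimal design for the constraints that it attains. By (b), a competitor that is randomized, or valid only at the point nulls, can exceed the power guarantee in Theorem \ref{thm:ump}(a) only by a term of second order in the risks.

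\subsection{Monitoring the global null}

Under the global null $\cH_0=\bigcap_k\cH_k$, all endpoints carry evidence and it can pay to combine them. Fix $c,M\ge0$ and define the cost of a trial as $c\tau+M\one_{C_R}$. We maximize the minimum power over $\cA$, subject to an expected cost of at most $a$ throughout $\cH_0$. With $(c,M)=(0,1)$, the constraint is on type I error. With $(c,M)=(1,0)$, it is on the expected sample size of a futility rule. With $c=1$ and $M$ the size of the next trial, it is on the total number of patients given a bad treatment.

Plot the points $(p_k(X_k\ge t),\,q_k(X_k\ge t))$ for all $k$ and $t$. Let $(u_j,v_j)$, $j=0,\ldots,J$, be the vertices of their least concave majorant, from $(0,0)$ to $(1,1)$. Each vertex comes from an event $A_j=\{X_k\ge t\}$ involving a single endpoint. Put
$$p_j^*=u_j-u_{j-1},\qquad q_j^*=v_j-v_{j-1}.$$
These are positive and $q_j^*/p_j^*$ decreases in $j$. The problem of testing $p^*$ against $q^*$ on $\{1,\ldots,J\}$ will be called the \emph{reference experiment}. It is the Blackwell supremum of the endpoints (Bertschinger and Rauh, 2014).

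Let $d_n=c\min\{n_r:n_r\ge n\}$. Define $F_n$ on $[d_n,\infty)$ backwards, starting from $F_N(a)=\min\{1,(a-cN)/M\}$, or $F_N=1$ if $M=0$. For $n<N$, set
\begin{equation}\label{eq:G}
G_n(a)=\max\Big\{\sum_jq_j^*F_{n+1}(a_j):\ \sum_jp_j^*a_j\le a,\ a_j\ge d_{n+1}\Big\}.
\end{equation}
If $n$ is not an analysis time, let $F_n=G_n$. Otherwise let
\begin{equation}\label{eq:F}
F_n(a)=\max\{\gamma G_n(a'):\ (1-\gamma)cn+\gamma a'\le a,\ 0\le\gamma\le1,\ a'\ge d_{n+1}\}.
\end{equation}
Appendix A.6 shows that a maximizer in (\ref{eq:G}) can be chosen with $a_1\ge\cdots\ge a_J$.

The design tracks a single number, its budget, which starts at $a$. The budget plays the role of the conditional error of M\"uller and Sch\"afer (2001).
\begin{enumerate}
\item For patient $n+1$, solve (\ref{eq:G}) at the current budget. After observing the patient, replace the budget by
\begin{equation}\label{eq:update}
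a_J+\sum_{j<J}(a_j-a_{j+1})\one_{A_j}.
\end{equation}
\item At an interim, solve (\ref{eq:F}). Stop with probability $1-\gamma$, and otherwise continue with budget $a'$.
\item At the end, declare the treatment promising with probability equal to $F_N$ of the current budget.
\end{enumerate}

\begin{thm}\label{thm:global}
Let $a\ge cn_1$.
\begin{enumerate}
\item[(a)] This design has expected cost at most $a$ throughout $\cH_0$, and power at least $F_0(a)$ throughout $\cA$.
\item[(b)] There are joint distributions $P^*$ and $Q^*$, with margins $p_k$ and $q_k$ respectively and depending only on those margins, with the following property. Every design, randomized or not, with expected cost at most $a$ under i.i.d.\ sampling from $P^*$ has power at most $F_0(a)$ under i.i.d.\ sampling from $Q^*$.
\end{enumerate}
\end{thm}

The design is therefore exactly minimax, both when the association varies over time and in the usual i.i.d.\ model with unknown association. In particular, the best power that a level $\alpha$ test can guarantee is the Neyman--Pearson power for $N$ observations from the reference experiment.

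\section{Application to co-primary endpoints}

For continuous endpoints we use the Brownian model of group sequential theory. We observe $Z=(Z^1,\ldots,Z^K)$ over information time $0\le t\le1$, where $Z_0=0$ and
$$dZ_t=\theta(t)\,dt+dB_t.$$
Here $B$ is a Brownian motion with unit variances and a known nonsingular correlation matrix $\Sigma=(\rho_{kl})$. The effect $\theta(t)$ is bounded and may depend on the path observed so far. The null $\cH_k$ states that $\theta_k(t)\le0$ for all $t$. The correlations stay fixed.

A nonrandomized test is an event $C$ determined by the path. This includes every nonrandomized sequential design that ends by time 1. Given $\alpha_k\in(0,1)$, call $C$ \emph{valid} if $P(C)\le\alpha_k$ for all $P\in\cH_k$ and all $k$. The min test is
$$C^*=\{Z_1^k>z_k\text{ for all }k\},\qquad z_k=\Phi^{-1}(1-\alpha_k).$$
It is valid because $Z_1^k\le B_1^k$ under $\cH_k$. Write $P_\theta$ for the distribution under a constant effect $\theta$. The proof of the next result is in Appendix A.7.

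\begin{thm}\label{thm:normal}
\begin{enumerate}
\item[(a)] If all $\rho_{kl}\ge0$, then $P_\theta(C)\le P_\theta(C^*)$ for every valid test $C$ and every $\theta\in[0,\infty)^K$.
\item[(b)] If some $\rho_{kl}<0$, then for every $\theta\in[0,\infty)^K$ there is a valid test $C$ with $P_\theta(C)>P_\theta(C^*)$.
\end{enumerate}
\end{thm}

Co-primary efficacy endpoints are usually positively correlated. In that case any nonrandomized test that gains power over the min test, even at one alternative, exceeds its level for some time-varying effect. This applies in particular to tests of the type constructed by Berger (1989). Part (b) shows that exact optimality should not be expected when the favorable outcomes are negatively associated, as they are when $\phi>1$.

\section{Operating Characteristics}

\subsection{Jointly monitoring toxicity and efficacy}

Scenario 4 of Chen et al.\ (2024) has $N=36$ and $(\eta_E^*,\eta_E,\eta_T^*,\eta_T)=(0.3,0.6,0.4,0.2)$. At $\phi=1$, they report power $0.8337$ and partial-null errors $0.0728$ and $0.0724$. These equal $\beta_1\beta_2$, $\bar\alpha_{1,R}\beta_2$ and $\beta_1\bar\alpha_{2,R}$, respectively. Since each $\beta_k\ge0.8337$, both type I errors are below $0.088$ over the whole of $\cH_1$ and $\cH_2$. Moreover,
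$$(1-\beta_1)(1-\beta_2)\le\big(1-\sqrt{\beta_1\beta_2}\big)^2<0.0076.$$
By Theorem \ref{thm:ump}, this design has power at least $0.826$ for every association. No nonrandomized design with the same guarantees has power above $0.834$ at any $\phi\ge1$.

\subsection{The global null}

Their scenario 1 has $(\eta_E^*,\eta_E,\eta_T^*,\eta_T)=(0.2,0.5,0.3,0.1)$. Here $A_1=\{Y_E=1\}$, $A_2=\{Y_T=0\}$, and
$$p^*=(0.2,0.5,0.3),\qquad q^*=(0.5,0.4,0.1).$$
The three categories are response without toxicity, neither event, and toxicity without response.

The design can be checked by hand for $N=2$ and level $0.24$. After the first patient, the budget is $0.5Y_E+0.2(1-Y_T)$. For budgets $0$, $0.2$, $0.5$ and $0.7$, the go probabilities in terms of the second patient are $0$, $Y_E$, $0.4Y_E+0.6(1-Y_T)$ and $1-Y_T$. For every association, the type I error at the null rates is exactly $0.24$ and the power is at least $0.65$. The best test based on one endpoint has power $0.5625$.

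For a single analysis at a fixed level $\alpha$, Stein's lemma shows that the minimax type II error has exponent $\sum_jp_j^*\log(p_j^*/q_j^*)=0.258$. The exponents of the individual endpoints are $0.193$ and $0.154$. In a marginal design of level $\alpha$, one of the two boundaries is passed with null probability at most $(1+\alpha)/2$, so its exponent is at most $0.193$. As the required power tends to one, the minimax design therefore needs about 25\% fewer patients.

This solution is not a test of the Huber--Strassen (1973) type, in which one statistic serves for all levels. With one patient, the minimax tests at levels $0.2$ and $0.7$ are determined on the three categories above by the Neyman--Pearson lemma. On the fourth outcome, response with toxicity, the power guarantee forces a go at level $0.2$, while the error constraint forces a no-go at level $0.7$. The two rejection regions are not nested.

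\section{Discussion}

We have determined when efficacy and toxicity should be monitored separately. If type I error and early termination are to be guaranteed whenever either endpoint fails, marginal boundaries are exactly optimal for independent endpoints and are within (\ref{eq:gap}) of optimal for positively associated ones. The design problem then splits into one-dimensional problems. If only the global null is of concern, the endpoints should be combined through (\ref{eq:update}).

The results have limits. Theorems \ref{thm:ump}, \ref{thm:ess}(a) and \ref{thm:normal} compare nonrandomized designs that remain valid under time-varying outcomes. Outside that class we have only the bound in Theorem \ref{thm:ess}(b). Theorem \ref{thm:global} has no such restriction, but it constrains one weighted sum of sample size and type I error, and its design uses coin tosses and the order of the patients. We have not solved the problem in which global and partial null constraints all bind under unknown association. That problem, and the comparison of several doses under a monotone dose-response assumption, are natural next steps.

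\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ambainis, A., Buhrman, H., Dodis, Y. and R\"ohrig, H. (2004). Multiparty quantum coin flipping. \emph{IEEE Conference on Computational Complexity}. arXiv:quant-ph/0304112.

Arnold, S., Masini, P. and Ziegel, J. (2026). Multivariate betting: leveraging the covariance for sequential mean testing. arXiv:2612.14533.

Barber, S. and Jennison, C. (2002). Optimal asymmetric one-sided group sequential tests. \emph{Biometrika} 89, 49--60.

Berger, R. L. (1989). Uniformly more powerful tests for hypotheses concerning linear inequalities and normal means. \emph{J. Amer. Statist. Assoc.} 84, 192--199.

Bertschinger, N. and Rauh, J. (2014). The Blackwell relation defines no lattice. \emph{IEEE International Symposium on Information Theory}.

Blackwell, D. (1953). Equivalent comparisons of experiments. \emph{Ann. Math. Statist.} 24, 265--272.

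Borell, C. (1985). Geometric bounds on the Ornstein--Uhlenbeck velocity process. \emph{Z. Wahrsch. Verw. Gebiete} 70, 1--13.

Bryant, J. and Day, R. (1995). Incorporating toxicity considerations into the design of two-stage phase II clinical trials. \emph{Biometrics} 51, 1372--1383.

Chen, K., Zhou, H., Lee, J. J. and Yuan, Y. (2024). BOP2-TE: Bayesian optimal phase 2 design for jointly monitoring efficacy and toxicity with application to dose optimization. arXiv:2408.05816.

Conaway, M. R. and Petroni, G. R. (1995). Bivariate sequential designs for phase II trials. \emph{Biometrics} 51, 656--664.

de Oliveira, H., Ishii, Y. and Lin, X. (2026). Robust aggregation of correlated information. \emph{Rev. Econ. Stud.}, advance access. arXiv:2106.00088.

Eales, J. D. and Jennison, C. (1992). An improved method for deriving optimal one-sided group sequential tests. \emph{Biometrika} 79, 13--24.

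Eldan, R. (2015). A two-sided estimate for the Gaussian noise stability deficit. \emph{Invent. Math.} 201, 561--624.

El Karoui, N. and Quenez, M.-C. (1995). Dynamic programming and pricing of contingent claims in an incomplete market. \emph{SIAM J. Control Optim.} 33, 29--66.

Ham, D. W., Jasin, S. and Zhao, X. (2026). A general framework for optimal group sequential testing via mixed-integer linear programming. arXiv:2605.03406.

Huber, P. J. and Strassen, V. (1973). Minimax tests and the Neyman--Pearson lemma for capacities. \emph{Ann. Statist.} 1, 251--263.

Jennison, C. and Turnbull, B. W. (1993). Group sequential tests for bivariate response. \emph{Biometrics} 49, 741--752.

Kojima, M., Takeda, K. and Yuan, Y. (2026). A staggered seamless dose-optimization design for co-developing monotherapy and combination therapy. arXiv:2609.01954.

Kramkov, D. O. (1996). Optional decomposition of supermartingales and hedging contingent claims in incomplete security markets. \emph{Probab. Theory Related Fields} 105, 459--479.

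Laska, E. M. and Meisner, M. J. (1989). Testing whether an identified treatment is best. \emph{Biometrics} 45, 1139--1151.

Lehmann, E. L. (1952). Testing multiparameter hypotheses. \emph{Ann. Math. Statist.} 23, 541--552.

Mossel, E. and Neeman, J. (2015). Robust optimality of Gaussian noise stability. \emph{J. Eur. Math. Soc.} 17, 433--482.

M\"uller, H.-H. and Sch\"afer, H. (2001). Adaptive group sequential designs for clinical trials. \emph{Biometrics} 57, 886--891.

Neeman, J. (2014). A multidimensional version of noise stability. \emph{Electron. Commun. Probab.} 19. arXiv:1307.8082.

Perlman, M. D. and Wu, L. (1999). The Emperor's new tests. \emph{Statist. Sci.} 14, 355--369.

Plackett, R. L. (1954). A reduction formula for normal multivariate integrals. \emph{Biometrika} 41, 351--360.

Ramdas, A., Ruf, J., Larsson, M. and Koolen, W. M. (2022). Testing exchangeability: fork-convexity, supermartingales and e-processes. \emph{Int. J. Approx. Reason.} 141, 83--109.

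Simon, R. (1989). Optimal two-stage designs for phase II clinical trials. \emph{Control. Clin. Trials} 10, 1--10.

Sobel, M. (1953). An essentially complete class of decision functions for certain standard sequential problems. \emph{Ann. Math. Statist.} 24, 319--337.

Thall, P. F., Simon, R. M. and Estey, E. H. (1995). Bayesian sequential monitoring designs for single-arm clinical trials with multiple outcomes. \emph{Stat. Med.} 14, 357--379.

Wang, J. and Owen, A. B. (2019). Admissibility in partial conjunction testing. \emph{J. Amer. Statist. Assoc.} 114, 158--168.

Zhou, H., Lee, J. J. and Yuan, Y. (2017). BOP2: Bayesian optimal design for phase II clinical trials with simple and complex endpoints. \emph{Stat. Med.} 36, 3302--3314.

\endgroup

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{subsection}{0}\setcounter{equation}{0}

\subsection{Proof of Lemma \ref{lem:mono}}

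Let $g$ be a coordinatewise nondecreasing function of the $N$ values of endpoint $k$. Then
\begin{equation}\label{eq:comp}
\E_Pg\le\E_{p_k}g\quad(P\in\cH_k),\qquad \E_Pg\ge\E_{q_k}g\quad(P\in\cA),
\end{equation}
where the right sides refer to i.i.d.\ sampling. To see the first inequality, let $g_n$ be obtained from $g$ by averaging its last $N-n$ arguments over $p_k$. Since $g_n$ is nondecreasing in its last argument, the sequence $g_n$ is a supermartingale under $P$. The second inequality is proved in the same way.

For a monotone design, let $g$ be the indicator of $C_r$ with all other endpoints set to their best values. Then $\one_{C_r}\le g$, and (\ref{eq:comp}) proves the lemma. \qed

\subsection{Reduction to single endpoints}

A \emph{rule} for endpoint $k$ is a design that uses only that endpoint.

\begin{lem}\label{lem:prod}
Let $D=(C_j)$ be a nonrandomized design and fix $r$. Let $\pi$ satisfy (\ref{eq:nd}) and have margins $\pi_k$. For each $k$ there are a nonrandomized rule $(C_j^k)$ for endpoint $k$ and a distribution $P_k\in\cH_k$ such that
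$$\Pr\nolimits_{p_k}(C_j^k)=P_k(C_j)\quad\text{for all }j,\qquad\text{and}\qquad\Pr\nolimits_\pi(C_r)\le\prod_k\Pr\nolimits_{\pi_k}(C_r^k).$$
\end{lem}

\begin{proof}
A history $h$ is a sequence of at most $N$ outcome vectors. If $h$ has length $N$, put $V_k(h)=\one_{C_r}(h)$. For shorter histories and $t\in\cX_k$, define recursively
$$w_k(h,t)=\max_{x:\,x_k\le t}V_k(h,x),\qquad V_k(h)=\sum_t\pi_k(t)\,w_k(h,t).$$
Let $\sigma_k(h,t)$ be an outcome vector that attains the maximum.

The function $w_k(h,\cdot)$ is nonnegative and nondecreasing. It is therefore a nonnegative combination of indicators of upper sets, and (\ref{eq:nd}) gives
$$\E_\pi\prod_kV_k(h,X)\le\E_\pi\prod_kw_k(h,X_k)\le\prod_k\E_\pi w_k(h,X_k)=\prod_kV_k(h).$$
Thus $\prod_kV_k$ is a supermartingale under i.i.d.\ sampling from $\pi$. Its final value is $\one_{C_r}^K=\one_{C_r}$; this is where nonrandomization is used. Hence
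$$\Pr\nolimits_\pi(C_r)\le\prod_kV_k(\emptyset).$$

Given observations $T_1,T_2,\ldots$ of endpoint $k$ alone, build an artificial history by $h_0=\emptyset$ and $h_i=(h_{i-1},\sigma_k(h_{i-1},T_i))$. Let $C_j^k$ be the event that this history lies in $C_j$. These events are nested, and $C_j^k$ depends only on $T_1,\ldots,T_{n_j}$, so they form a rule. By construction, $\Pr_{\pi_k}(C_r^k)=V_k(\emptyset)$.

Let $P_k$ be the distribution of $h_N$ when the $T_i$ are i.i.d.\ from $p_k$. The $k$th coordinate of the $i$th artificial outcome is at most $T_i$, and $T_i$ is independent of $h_{i-1}$. Therefore $P_k\in\cH_k$, and $\Pr_{p_k}(C_j^k)=P_k(C_j)$ by definition.
\end{proof}

\subsection{Optimal rules for one endpoint}

The next lemma is in the spirit of the complete class theorem of Sobel (1953). We drop the index $k$. A \emph{threshold rule} continues at analysis $r$ if $S_r>l_r$, stops if $S_r<l_r$, and may toss an independent coin if $S_r=l_r$.

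\begin{lem}\label{lem:one}
For any $1\ge s_1\ge\cdots\ge s_R\ge0$, there is a threshold rule $(C_r^*)$ with $\Pr_p(C_r^*)=s_r$ for all $r$. For any such rule, and any rule $(C_r')$ with $\Pr_p(C_r')\le s_r$ for all $r$,
$$\Pr\nolimits_{p_\theta}(C_r')\le\Pr\nolimits_{p_\theta}(C_r^*)\qquad\text{for all }r\text{ and all }\theta\ge0.$$
\end{lem}

\begin{proof}
Since $s_r\le s_{r-1}$, the thresholds and coins can be chosen one analysis at a time. Put $\mu_r(t)=\Pr_p(C_r',\,S_r\ge t)$, where $C_0'$ is the whole space and $S_0=0$. Define $\mu_r^*$ in the same way. The increment $\Delta_r=S_r-S_{r-1}$ is independent of the past, so
$$\mu_r(t)\le\min\{s_r,\ \E_p\,\mu_{r-1}(t-\Delta_r)\}.$$
For the threshold rule this relation is an equality. Indeed, $\mu_r^*(t)$ equals the first term when $t\le l_r$ and the second when $t>l_r$. By induction, $\mu_r\le\mu_r^*$.

The likelihood ratio of $p_\theta$ to $p$ after $n_r$ observations is a nondecreasing function $L(S_r)$. Thus
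$$\Pr\nolimits_{p_\theta}(C_r')=\int_0^\infty\Pr\nolimits_p\{C_r',\ L(S_r)\ge y\}\,dy,$$
and the integrand does not decrease when $C_r'$ is replaced by $C_r^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ump}}

(a) The event that endpoint $k$ passes its first $r$ boundaries is increasing. By (\ref{eq:comp}), $\bar\alpha_{k,r}(D^*)\le b_{k,r}(0)$. Equality holds when $X_k\sim p_k$ and the other endpoints always take their best values. Under $\cA$, (\ref{eq:comp}) shows that endpoint $k$ fails with probability at most $1-\beta_k$. The union bound gives the power guarantee.

(b) Apply Lemma \ref{lem:prod}. The resulting rules satisfy
$$\Pr\nolimits_{p_k}(C_j^k)\le\bar\alpha_{k,j}(D)\le b_{k,j}(0)\quad\text{for all }j.$$
By Lemma \ref{lem:one}, $\Pr_{p_{k,\theta_k}}(C_r^k)\le b_{k,r}(\theta_k)$. Taking the product over $k$ proves (\ref{eq:main}). For independent endpoints, the go probability of $D^*$ is that product.

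(c) Use Lemma \ref{lem:one} with $s_r=\bar\alpha_{k,r}(D)$ to choose a threshold rule for each endpoint. Given the data, the probability that this rule passes its first $r$ analyses is a nondecreasing function of the observations. So (\ref{eq:comp}) shows that the combined design has $\bar\alpha_{k,r}\le s_r$. The proof of (b) applies unchanged. \qed

\subsection{Proof of Theorem \ref{thm:ess}}

(a) Consider a rule $(C_r')$ for endpoint $k$ with power $\beta'$, type I error $\alpha'$ and null expected sample size $e'$. Then
$$\beta'-\lambda_k\alpha'-c_k(e'-n_1)=\E_{p_k}\Big[\one_{C_R'}\{L_{k,R}(S_{k,R})-\lambda_k\}-c_k\sum_{r<R}(n_{r+1}-n_r)\one_{C_r'}\Big].$$
Recursion (\ref{eq:dp}) is the backward induction that maximizes the right side. The maximum is
\begin{equation}\label{eq:val}
\E_{p_k}W_{k,1}^+(S_{k,1})=1-\cR_k.
\end{equation}
In particular $0\le\cR_k\le1$. Also, $\alpha'\le\alpha_k$ and $e'\le e_k$ together imply $\beta'\le\beta_k$.

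If $D$ satisfies the constraints, the rules given by Lemma \ref{lem:prod} with $r=R$ have $\alpha'\le\alpha_k$ and $e'\le e_k$. So the power of $D$ is at most $\prod_k\beta_k$. The design $D^*$ attains this power, and it satisfies the constraints by (\ref{eq:comp}).

(b) Evaluate $L_{k,r}$ and $W_{k,r}$ at $S_{k,r}$. Define
$$\xi_{k,r}=\frac{W_{k,r}^+}{L_{k,r}},\qquad \omega_{k,r}=\frac{c_k(n_{r+1}-n_r)}{L_{k,r}}\ \ (r<R),\qquad\omega_{k,R}=\frac{\lambda_k}{L_{k,R}},$$
and $\xi_{k,R+1}=1$. Let $\bar\xi_{k,r}$ be the conditional expectation of $\xi_{k,r+1}$ under $Q$ given the first $n_r$ patients. Changing measure in (\ref{eq:dp}) gives $\xi_{k,r}=(\bar\xi_{k,r}-\omega_{k,r})^+$. Hence all $\xi_{k,r}$ and $\bar\xi_{k,r}$ lie in $[0,1]$.

Lowering one factor in a product of numbers in $[0,1]$ by at most $\omega$ lowers the product by at most $\omega$. Therefore
$$\prod_k\bar\xi_{k,r}-\sum_k\omega_{k,r}\le\prod_k\xi_{k,r}.$$
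The endpoints are independent under $Q$. So for any design, with $C_0$ the whole space,
$$\E_Q\Big[\one_{C_r}\Big(\prod_k\xi_{k,r+1}-\sum_k\omega_{k,r}\Big)\Big]\le\E_Q\Big[\one_{C_{r-1}}\prod_k\xi_{k,r}\Big].$$
Sum over $r$. Since $1/L_{k,r}$ is the density of $Q_k$ relative to $Q$ on the first $n_r$ patients, (\ref{eq:val}) gives
$$Q(C_R)-\sum_k\big\{\lambda_kQ_k(C_R)+c_k(\E_{Q_k}\tau-n_1)\big\}\le\prod_k(1-\cR_k).$$
By assumption, the $k$th term in braces is at most $\cR_k-(1-\beta_k)$. By Bonferroni's inequality, the right side is at most $1-\sum_k\cR_k+\sum_{k<l}\cR_k\cR_l$. This proves (b). \qed

\subsection{Proof of Theorem \ref{thm:global}}

Recursions (\ref{eq:G}) and (\ref{eq:F}) condition on the next observation and the next decision in the reference experiment. Thus $F_n(a)$ is the largest go probability under $q^*$ for a trial that has reached $n$ patients, subject to an expected total cost of at most $a$ under $p^*$. The attainable pairs of cost and power form the convex hull of finitely many points, one for each nonrandomized design. So $F_n$ is continuous, concave and nondecreasing, and the maxima are attained. Write $F=F_{n+1}$.

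\emph{Ordered maximizers.} Among the maximizers in (\ref{eq:G}), choose one that minimizes $\sum_jp_j^*a_j^2$. Suppose $a_j<a_{j+1}$. Replace both by their $p^*$-weighted mean $\bar a$, and let $g\ge0$ be a supergradient of $F$ at $\bar a$. The constraints are preserved, and the objective changes by at least
$$g\,p_j^*(\bar a-a_j)\Big(\frac{q_j^*}{p_j^*}-\frac{q_{j+1}^*}{p_{j+1}^*}\Big)\ge0.$$
The sum of squares strictly decreases, which is a contradiction. Hence $a_1\ge\cdots\ge a_J$.

\emph{Part (a).} Let $\tilde a$ be the new budget (\ref{eq:update}). It lies in $[a_J,a_1]$, and so in the domain of $F$. Under $\cH_0$, the conditional probability of $A_j$ given the past is at most $u_j$. Summation by parts gives
\begin{equation}\label{eq:super}
\E(\tilde a\mid\text{past})\le a_J+\sum_{j<J}(a_j-a_{j+1})u_j=\sum_jp_j^*a_j\le a.
\end{equation}
Next, whichever of the events $A_j$ occur,
\begin{equation}\label{eq:bath}
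F(\tilde a)\ge F(a_J)+\sum_{j<J}\{F(a_j)-F(a_{j+1})\}\one_{A_j}.
\end{equation}
To see this, start at $a_J$ and add the increments that occur in decreasing order of $j$. Just before $a_j-a_{j+1}$ is added, the running total is at most $a_{j+1}$. By concavity, this increment raises $F$ by at least $F(a_j)-F(a_{j+1})$.

Under $\cA$, the conditional probability of $A_j$ is at least $v_j$. So (\ref{eq:bath}) gives
\begin{equation}\label{eq:sub}
\E\{F(\tilde a)\mid\text{past}\}\ge\sum_jq_j^*F(a_j)=G_n(a).
\end{equation}

We claim that a trial that reaches $n$ patients with budget $a$ has conditional expected cost at most $a$ under $\cH_0$, and conditional power at least $F_n(a)$ under $\cA$. For $n=N$ this follows from the definition of $F_N$. Inequalities (\ref{eq:super}) and (\ref{eq:sub}) carry the claim back across an observation, and (\ref{eq:F}) carries it back across an interim decision. The case $n=0$ is (a).

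\emph{Part (b).} We use Blackwell's (1953) theorem for two hypotheses. It states that if one finite experiment has Neyman--Pearson power at least that of another at every level, then a single Markov kernel maps the two distributions of the first to those of the second.

The power curve of the reference experiment is the polygon with vertices $(u_j,v_j)$. By construction it lies above the power curve of each endpoint. So for each $k$ there is a kernel that maps $p^*$ to $p_k$ and $q^*$ to $q_k$. Apply these $K$ kernels independently to one reference observation, and let $P^*$ and $Q^*$ be the resulting joint distributions. Any design for $P^*$ against $Q^*$ can then be simulated in the reference experiment with the same cost and power. Its power is therefore at most $F_0(a)$. \qed

\subsection{Proof of Theorem \ref{thm:normal}}

Let $\Psi$ be the distribution function of $N(0,\Sigma)$, and denote its partial derivatives by $\Psi_k$ and $\Psi_{kl}$. Then $\Psi_k>0$, $\Psi_{kl}>0$ for $k\ne l$, and $P_\theta(C^*)=\Psi(\theta-z)$. The density $f$ of $N(0,\Sigma)$ satisfies $\sum_l\rho_{kl}\partial_lf(x)=-x_kf(x)$. Set $x_k=u_k$ and integrate over $x_l\le u_l$ for all $l\ne k$. This gives
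\begin{equation}\label{eq:id}
\sum_l\rho_{kl}\Psi_{kl}(u)=-u_k\Psi_k(u).
\end{equation}

\emph{Part (a).} Work with the augmented filtration of $Z$ under $P_0$. Let $\mathcal M_k$ be the set of probability measures equivalent to $P_0$ under which $Z^k$ is a local martingale. We use the superhedging theorem (El Karoui and Quenez, 1995; Kramkov, 1996) in the following form. If $P(C)\le\alpha_k$ for all $P\in\mathcal M_k$, there is a predictable process $H^k$, with $\int_0^1(H_t^k)^2dt<\infty$ almost surely, such that
$$V_t^k=\alpha_k+\int_0^tH^k\,dZ^k\ge0\quad\text{for all }t,\qquad V_1^k\ge\one_C.$$

We first check its hypothesis. By martingale representation, each $P\in\mathcal M_k$ has as its density the stochastic exponential of $\int\zeta^\top dZ$ for a predictable $\zeta$. By Girsanov's theorem the drift of $Z$ is $\Sigma\zeta$, so $(\Sigma\zeta)_k=0$. Replacing $\zeta$ by $\zeta\one\{|\zeta|\le m\}$ gives a measure in $\cH_k$. As $m\to\infty$ the densities converge in probability, and hence in $L^1$ by Scheff\'e's lemma. Since $C$ is valid, $P(C)\le\alpha_k$.

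Stop $V^k$ when it first reaches 1. Then $0\le V^k\le1$, and still $V_1^k=1$ on $C$. Fix $0<\epsilon<1/2$, write $s=1-t$, and define
$$y_k=\Phi^{-1}\{\epsilon+(1-2\epsilon)V^k\},\qquad u_k=y_k+\theta_k\sqrt s.$$
By It\^o's formula, $dy_k=g_k\,dZ^k+\frac12y_kg_k^2\,dt$ for a predictable process $g_k$. Under $P_\theta$ it follows that, for $t<1$,
$$du_k=g_k\,dB^k+\tfrac12\Big\{u_kg_k^2-\theta_k\sqrt s\,\big(g_k-s^{-1/2}\big)^2\Big\}dt.$$
Apply It\^o's formula to $\Psi(u)$. By (\ref{eq:id}),
$$\sum_ku_kg_k^2\Psi_k+\sum_{k,l}\rho_{kl}g_kg_l\Psi_{kl}=-\sum_{k<l}\rho_{kl}\Psi_{kl}\,(g_k-g_l)^2.$$
The drift of $\Psi(u)$ is therefore
$$-\frac{\sqrt s}{2}\sum_k\theta_k\Psi_k\,\big(g_k-s^{-1/2}\big)^2-\frac12\sum_{k<l}\rho_{kl}\Psi_{kl}\,(g_k-g_l)^2\le0.$$
The process $\Psi(u)$ is bounded and continuous on $[0,1]$, so it is a supermartingale. On $C$, every $u_k(1)$ equals $\Phi^{-1}(1-\epsilon)$, and hence $\Psi(u(1))\ge1-K\epsilon$. Thus
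$$(1-K\epsilon)P_\theta(C)\le\Psi(u(0)).$$
As $\epsilon\to0$, $u(0)\to\theta-z$. This proves (a).

\emph{Part (b).} Suppose $\rho_{kl}<0$. For $s\in(0,1)$, put
$$y_m=\frac{Z^m_{1-s}-z_m}{\sqrt s},\qquad u_m=y_m+\theta_m\sqrt s,\qquad m=1,\ldots,K.$$
Given the path up to time $1-s$, the power of the min test is $\Psi(u)$. For $0<\kappa\le1$, consider replacing its $k$th requirement by
\begin{equation}\label{eq:mod}
\frac{Z^k_{1-s+\kappa^2s}-Z^k_{1-s}}{\kappa\sqrt s}>-y_k.
\end{equation}
The case $\kappa=1$ is the original requirement. Under $P_\theta$, the left side has mean $\kappa\theta_k\sqrt s$ and variance 1. For $m\ne k$, its correlation with $Z_1^m-Z^m_{1-s}$ is $\kappa\rho_{km}$. By the identity $\partial\Psi/\partial\rho_{km}=\Psi_{km}$ (Plackett, 1954), the derivative of the conditional power at $\kappa=1$ is
\begin{equation}\label{eq:der}
\theta_k\sqrt s\,\Psi_k(u)+\sum_{m\ne k}\rho_{km}\Psi_{km}(u).
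\end{equation}

Take $u_k=u_l=0$ and let any other coordinates tend to $+\infty$. The terms of the sum with $m\ne l$ tend to zero, and the term with $m=l$ has a negative limit. We can therefore fix a point $u$, and then a small $s$, at which (\ref{eq:der}) is negative. By continuity, there are $\kappa<1$ and a nonempty open set $O$ of values of $u$ on which (\ref{eq:mod}) gives strictly higher conditional power.

Let $C$ use (\ref{eq:mod}) when $u\in O$, and agree with the min test otherwise. The vector $u$ has a positive density, so $P_\theta(C)>P_\theta(C^*)$.

It remains to check validity. For $m\ne k$, $C$ implies $Z_1^m>z_m$, which has probability at most $\alpha_m$ under $\cH_m$. Under $\cH_k$, increments of $Z^k$ are at most those of $B^k$. So either version of the $k$th requirement has conditional probability at most $\Phi(y_k)$, and
$$P(C)\le\E\,\Phi(y_k)\le\E\,\Phi\Big(\frac{B^k_{1-s}-z_k}{\sqrt s}\Big)=\alpha_k.$$
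Hence $C$ is valid. \qed

\end{document}
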